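# Feynman–Kac formulas for polaron Hamiltonians with distributional couplings on arbitrary open sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hinrichs and Matte proved a Fock space operator-valued Feynman–Kac formula for polaron Hamiltonians without ultraviolet cutoff. They require a geometric condition on the domain and a coupling built from Laplace eigenfunctions. We prove the formula on every open set, for every massive dispersion relation and every infinitesimally form bounded distributional coupling. These are exactly the couplings for which the integrand has moments of all orders in an $L^2$ sense. For real couplings we also prove the formula, as an absolutely convergent integral for all matrix elements, up to and including the threshold of semiboundedness.

## 1. Introduction

We consider the formal Hamiltonian
$$H=\tfrac12(-i\nabla-A)^2+V+d\Gamma(\omega)+a^\dagger(v_x)+a(v_x)$$
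on $L^2(\Lambda,\mathcal F)$ with Dirichlet boundary conditions. Here $\Lambda\subset\mathbb R^d$ is open, $d\ge2$, and $\mathcal F$ is a bosonic Fock space.

**Previous results.** Hinrichs and Matte [HM, Theorem 3.11] proved
$$(e^{-tH}\Psi)(x)=\mathbb E^x\big[1_{\{t<\tau_\Lambda\}}M_tW_t^*\Psi(b_t)\big]\quad\text{for all }\Psi\text{ and a.e. }x.\tag{1.1}$$
Here $M_t$ is the scalar Feynman–Kac–Itô weight and $W_t$ is a random bounded operator on $\mathcal F$. They assume $\omega=1$, $A\in L^2_{\rm loc}$, $V_+\in L^1_{\rm loc}$, $V_-$ of Kato class, and the following.

- **(H1)** For each mode $k$, the function $v(\cdot,k)$ is smooth and bounded with bounded gradient, and $-\frac12\Delta v(\cdot,k)=\ell(k)v(\cdot,k)$ with $\ell(k)\ge0$.
- **(H2)** $L_E(v)^2:=\sup_x\int(E|v|^2+\frac12|\nabla_xv|^2)(E+\ell)^{-2}dk$ is finite for $E=1$ and tends to $0$ as $E\to\infty$.
- **(H3)** The intrinsic distance in $\Lambda$ from $b_0$ to $b_t$ satisfies a uniform Gaussian tail bound.

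To my knowledge this is the most general operator-valued formula known for polaron models without cutoff. The form of $W_t$ goes back to [GMM]. Related formulas exist for the renormalized Nelson model [MM], Pauli–Fierz operators [Ma] and the spin boson model [FH].

For translation invariant, infinitesimally form bounded couplings, Desio and Seiringer [DS] obtained a Dyson expansion of vacuum expectations. Polzer [Po] deduced a Feynman–Kac formula for these expectations under complete monotonicity assumptions. For scalar distributional potentials, semiboundedness is known to be the natural hypothesis; see [MS].

**What is new.**

1. The operator $W_t$ exists for every locally form bounded distribution $v$, and its norm is computed exactly (Theorem 1).
2. Formula (1.1) holds for every open $\Lambda$, every $\omega\ge m>0$ and every infinitesimally form bounded $v$. None of (H1)–(H3), nor the Kato condition, is needed. Infinitesimal form boundedness is also necessary for $\|W_t\|$ to have all moments in the sense defined below (Theorem 2).
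3. For real $v$, the weak form of (1.1) holds for all vectors up to and including relative form bound one (Theorem 3). For $A=0$ and $V$ locally bounded above, the only hypothesis is that the quadratic form is bounded below.

Section 7 shows that our integrand is that of [HM] under (H1) and (H2), and gives examples outside their setting. We do not treat massless fields, fiber Hamiltonians, or couplings that need renormalization.

The proof in [HM] estimates $W_t$ by Itô calculus. We instead derive the pathwise estimates from bounds on Hamiltonians, by coupling the particle to two conjugate copies of the field.

## 2. Setting and results

### The Hamiltonian

Let $\mathfrak k$ be a separable complex Hilbert space, with inner product antilinear in the first slot. Let $\omega\ge m>0$ be self-adjoint on $\mathfrak k$. On the Fock space $\mathcal F$ over $\mathfrak k$ write $L=d\Gamma(\omega)$, $N=d\Gamma(1)$ and $\varphi(\xi)=a^\dagger(\xi)+a(\xi)$. The exponential vectors satisfy $\langle\epsilon(\xi),\epsilon(\xi')\rangle=e^{\langle\xi,\xi'\rangle}$, and $\Omega=\epsilon(0)$.

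Let $\mathfrak k_-$ be the completion of $\mathfrak k$ in the norm $\|\omega^{-1/2}\cdot\|$. Since $\|a(\xi)\phi\|\le\|\omega^{-1/2}\xi\|\|L^{1/2}\phi\|$, the operator $a(\xi)$ is defined on the form domain $\mathcal Q(L)$ for every $\xi\in\mathfrak k_-$.

A **coupling** is a continuous linear map $v:C_c^\infty(\Lambda)\to\mathfrak k_-$. It is **real** if $Cv(f)=v(\bar f)$ for some conjugation $C$ commuting with $\omega$. We fix a conjugation $C$ commuting with $\omega$, and choose it in this way when $v$ is real. The physical examples are real [HM, Remark 3.6].

The letters $D,O$ denote nonempty open subsets of $\Lambda$. A **regular** coupling on $O$ is a bounded Borel map $\vartheta:O\to\mathfrak k$, identified with $f\mapsto\int f(x)\vartheta_x\,dx$.

Throughout, $A\in L^2_{\rm loc}(\Lambda,\mathbb R^d)$ and $V\in L^1_{\rm loc}(\Lambda,\mathbb R)$. For $\Psi=\sum_if_i\phi_i$ in the algebraic tensor product $\mathcal C(O)=C_c^\infty(O)\otimes\mathcal Q(L)$, put
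$$\mathfrak w_v[\Psi]=2\operatorname{Re}\sum_{i,j}\langle\phi_i,a(v(f_i\bar f_j))\phi_j\rangle,$$
$$\mathfrak h_{A,V,v}[\Psi]=\tfrac12\|(-i\nabla-A)\Psi\|^2+\int V\|\Psi(x)\|^2dx+\|L^{1/2}\Psi\|^2+\mathfrak w_v[\Psi].$$
For regular couplings, $\mathfrak w_\vartheta[\Psi]=\int\langle\Psi(x),\varphi(\vartheta_x)\Psi(x)\rangle dx$. Define
$$e_O(v)=\inf\{\mathfrak h_{0,0,v}[\Psi]:\Psi\in\mathcal C(O),\ \|\Psi\|=1\}.$$
Conjugation by $(-1)^N$ changes only the sign of $\mathfrak w_v$. So for $g>0$, the bound $e_O(gv)\ge-c$ is equivalent to $g|\mathfrak w_v|\le\mathfrak h_{0,0,0}+c$ on $\mathcal C(O)$. Accordingly, $v$ is

- **infinitesimally form bounded** if $e_\Lambda(gv)>-\infty$ for all $g>0$;
- **locally form bounded** if for each $O\Subset\Lambda$ there is $g>0$ with $e_O(gv)>-\infty$.

If $\mathfrak h=\mathfrak h_{A,V,v}$ is bounded below on $\mathcal C(O)$, its lower semicontinuous envelope is a closed form with the same lower bound ([Si1]; [DM, Chapters 11–12]). It is the closure of $\mathfrak h$ whenever $\mathfrak h$ is closable. Let $H=H_O(A,V,v)$ be the associated operator. Passing to the envelope does not change the following supremum, so for $\lambda>-\inf\operatorname{spec}H$,
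$$\langle F,(H+\lambda)^{-1}F\rangle=\sup_{\Psi\in\mathcal C(O)}\big(2\operatorname{Re}\langle F,\Psi\rangle-\mathfrak h[\Psi]-\lambda\|\Psi\|^2\big).\tag{2.1}$$

### The integrand

Fix $t>0$. Let $b$ be canonical Brownian motion under $\mathbb P^x$, and $\tau_O$ its exit time from $O$. Let $\mu_O$ be the restriction of $\int dx\,\mathbb P^x$ to $\{t<\tau_O\}$. Its mass is at most $|O|$. For a path functional $F\ge0$ put
$$\mathcal N_O(F)=\sup\Big\{\int f(b_0)\,F\,f'(b_t)\,d\mu_O:\ f,f'\ge0,\ \|f\|_2=\|f'\|_2=1\Big\}.$$
The scalar weight is
$$M_t=\exp\Big(-\int_0^tV(b_s)ds-i\int_0^tA(b_s)\circ db_s\Big),$$
with the generalized Stratonovich integral of [Ma, HM].

For regular $\vartheta$ define $X_t(\vartheta)=(u_t,U_t^+,U_t^-)$ by
$$U_t^-=\int_0^te^{-s\omega}\vartheta_{b_s}ds,\qquad U_t^+=\int_0^te^{-(t-s)\omega}\vartheta_{b_s}ds,\qquad u_t=\int_0^t\langle\vartheta_{b_s},U_s^+\rangle ds,$$
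and put $R_t=\operatorname{Re}u_t$. Let $T=e^{-t\omega}$. For any $X=(u,U^+,U^-)\in\mathbb C\times\mathfrak k\times\mathfrak k$ define
$$W(X)\epsilon(\xi)=e^{u-\langle U^-,\xi\rangle}\epsilon(T\xi-U^+).\tag{2.2}$$
Lemma 3.1 shows that this is a bounded operator. We write $W_t(\vartheta)=W(X_t(\vartheta))$.

Let $\rho_n\ge0$ be a standard mollifier supported in $\{|y|\le1/n\}$, and put
$$P_n=1_{[0,n]}(\omega),\qquad \Lambda_n=\{x:|x|<n,\ \operatorname{dist}(x,\Lambda^c)>2/n\}.$$
Every coupling $v$ gives regular couplings on $\Lambda_n$,
$$v_n(x)=P_n\,v(\rho_n(\cdot-x)).$$
They are real if $v$ is real. Finally, put $\kappa=1+2/(1-e^{-mt})$.

### Results

**Theorem 1.** Let $v$ be locally form bounded. For every $D\Subset\Lambda$, $X_t(v_n)$ converges in $\mu_D$-measure. The limit $X_t(v)$ is thus defined $\mu_\Lambda$-a.e. The operator $W_t(v):=W(X_t(v))$ satisfies
$$\log\|W_t\|=R_t+\tfrac14\|(1-T)^{-1/2}(U_t^++U_t^-)\|^2+\tfrac14\|(1+T)^{-1/2}(U_t^+-U_t^-)\|^2,\tag{2.3}$$
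$$1\le e^{R_t}\le\|W_t\|\le e^{\kappa R_t}.\tag{2.4}$$

The limit is independent of the regularization, in the sense of Proposition 4.2.

**Theorem 2.** (a) For any coupling $v$ and any fixed $t>0$, the following are equivalent.

1. $v$ is infinitesimally form bounded.
2. $\sup_n\mathcal N_{\Lambda_n}(\|W_t(v_n)\|^p)<\infty$ for all $p>0$.
3. $v$ is locally form bounded and $\mathcal N_\Lambda(\|W_t(v)\|^p)<\infty$ for all $p>0$.

In this case
$$\mathcal N_\Lambda(\|W_t(v)\|^p)\le\exp\big(-t\,e_\Lambda(\sqrt{2p\kappa}\,v)\big).\tag{2.5}$$

(b) Let $v$ be infinitesimally form bounded. Suppose that the form of $-\frac12\Delta+rV$ is bounded below on $C_c^\infty(\Lambda)$ for some $r>1$. Then $\mathfrak h_{A,V,v}$ is bounded below. For every $t>0$ and $\Psi\in L^2(\Lambda,\mathcal F)$, formula (1.1) holds with $H=H_\Lambda(A,V,v)$ and $W_t=W_t(v)$. The expectation is a Bochner integral for a.e. $x$.

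The condition on $V$ holds whenever $V_-$ has relative form bound less than one with respect to $-\frac12\Delta$.

To state the weak formula, put $J_v(\Phi,\Psi)=M_t\langle\Phi(b_0),W_t(v)^*\Psi(b_t)\rangle$ and consider
$$\langle\Phi,e^{-tH_O(A,V,v)}\Psi\rangle=\int J_v(\Phi,\Psi)\,d\mu_O.\tag{FK}$$

**Theorem 3.** Let $v$ be real, and suppose that $\mathfrak h_{0,V,v}\ge E$ on $\mathcal C(\Lambda)$ for some $E\in\mathbb R$. Suppose that $V$ is locally bounded above or, more generally, that $e_O(v)>-\infty$ for all $O\Subset\Lambda$. Then $\mathfrak h_{A,V,v}\ge E$ for every $A$. Formula (FK) holds on $\Lambda$ for all $t>0$ and all $\Phi,\Psi\in L^2(\Lambda,\mathcal F)$, and
$$\int|J_v(\Phi,\Psi)|\,d\mu_\Lambda\le e^{-tE}\|\Phi\|\|\Psi\|.\tag{2.6}$$

In particular, Theorem 3 applies with arbitrary $V_+\in L^1_{\rm loc}$ whenever $v$ is real and $\mathfrak h_{0,-V_-,v}$ is bounded below.

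## 3. Regular couplings

Positivity and the modulus $|\phi|$ of $\phi\in\mathcal F$ refer to the Gaussian representation $\mathcal F\cong L^2(Q)$ in which the $\varphi(\xi)$ with $C\xi=\xi$ are multiplication operators.

**Lemma 3.1.** $W(X)$ is bounded, its norm is given by (2.3), and $W(X)^*$ is strongly continuous in $X$. If $u\in\mathbb R$ and $CU^\pm=U^\pm$, then $W(X)^*$ preserves positivity.

*Proof.* Let $S(\alpha)$ be the unitary Weyl operator,
$$S(\alpha)\epsilon(\xi)=e^{-\|\alpha\|^2/2-\langle\alpha,\xi\rangle}\epsilon(\xi+\alpha).$$
It is strongly continuous in $\alpha$. Put
$$\alpha=-(1-T^2)^{-1}(U^++TU^-),\qquad\beta=(1-T^2)^{-1}(U^-+TU^+).$$
Then $\beta+T\alpha=U^-$ and $\alpha+T\beta=-U^+$. Evaluation on exponential vectors gives
$$W(X)=e^zS(\alpha)\Gamma(T)S(\beta),\qquad z=u+\tfrac12\|\alpha\|^2+\tfrac12\|\beta\|^2+\langle\alpha,T\beta\rangle.$$
Since $\|\Gamma(T)\|=1$,
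$$\log\|W(X)\|=\operatorname{Re}u+\tfrac14\langle\beta-\alpha,(1-T)(\beta-\alpha)\rangle+\tfrac14\langle\beta+\alpha,(1+T)(\beta+\alpha)\rangle.$$
Now (2.3) follows from $(1\mp T)(\beta\mp\alpha)=U^-\pm U^+$.

For real data, $z,\alpha,\beta$ are real. Then $S(\alpha)$ is the Cameron–Martin shift $F(\varphi)\mapsto e^{\varphi(\alpha)-\|\alpha\|^2}F(\varphi-2\alpha)$, which preserves positivity. So does $\Gamma(T)$ [Si2, Chapter I], and hence so do $W(X)$ and its adjoint. ∎

**Lemma 3.2.** For regular $\vartheta$ we have $\|U_t^\pm\|^2\le2R_t$. Hence $\vartheta\mapsto R_t(\vartheta)$ is a nonnegative quadratic form, and (2.4) holds.

*Proof.* Approximating $\vartheta$ by $P_n\vartheta$, we may assume that $\omega$ is bounded. Then $\partial_sU_s^+=\vartheta_{b_s}-\omega U_s^+$ a.e., so
$$R_t=\tfrac12\|U_t^+\|^2+\int_0^t\langle U_s^+,\omega U_s^+\rangle ds.\tag{3.1}$$
Time reversal of the path exchanges $U_t^+$ and $U_t^-$. It preserves
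$$R_t=\tfrac12\int_0^t\!\!\int_0^t\langle\vartheta_{b_s},e^{-|s-s'|\omega}\vartheta_{b_{s'}}\rangle\,ds\,ds'.$$
This proves the first claim. The last two terms in (2.3) add up to at most $\frac12(1-e^{-mt})^{-1}(\|U_t^+\|^2+\|U_t^-\|^2)$, which gives (2.4). ∎

By (2.2),
$$\langle\epsilon(\xi),W_t^*\epsilon(\xi')\rangle=\exp\big(\bar u_t-\langle\xi,U_t^-\rangle-\langle U_t^+,\xi'\rangle+\langle\xi,T\xi'\rangle\big).\tag{3.2}$$
Call $f\epsilon(\xi)$ an **elementary vector** if $f$ is bounded with compact support. These vectors are total. If $V\ge0$, $\Phi,\Psi$ are elementary and $\gamma>1$, then (3.2) and Lemma 3.2 give
$$|J_\vartheta(\Phi,\Psi)|\le c(\gamma,\Phi,\Psi)\,e^{\gamma R_t(\vartheta)}.\tag{3.3}$$

We use the scalar Feynman–Kac–Itô formula [Ma, Theorem 1.1 with $G=0$] in the following form. If $V\ge0$ and $h$ is the operator of the closure of $\frac12\|(-i\nabla-A)f\|^2+\int V|f|^2$ on $C_c^\infty(O)$, then
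$$e^{-th}f(x)=\mathbb E^x[1_{\{t<\tau_O\}}M_tf(b_t)]\quad\text{for a.e. }x.\tag{3.4}$$
The weight is a.e. multiplicative in time, because the Stratonovich integral is locally a limit in measure of those for smooth $A$ [Ma, §9].

**Lemma 3.3.** If $V$ is bounded below on $O$ and $\vartheta$ is regular on $O$, then (FK) holds for $\vartheta$ and all $\Phi,\Psi$.

For $\omega=1$ this is contained in [HM, Theorem 3.8].

*Proof.* We may assume $V\ge0$. Put $H_0=h+L$. We have $\|\varphi(\vartheta_x)e^{-sL}\|\le cs^{-1/2}$ for $0<s\le t$, uniformly in $x$. Iterating Duhamel's formula gives the norm convergent series
$$e^{-tH}=\sum_{n\ge0}(-1)^n\!\!\int\limits_{0<s_1<\dots<s_n<t}\!\!e^{-s_1H_0}\varphi(\vartheta)e^{-(s_2-s_1)H_0}\cdots\varphi(\vartheta)e^{-(t-s_n)H_0}\,ds.$$
Its $n$th term has norm at most $(c\sqrt{\pi t})^n/\Gamma(1+n/2)$.

Apply (3.4) and the Markov property to each term. This yields (FK) with $W_t^*$ replaced by the pathwise series
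$$\sum_{n\ge0}(-1)^n\!\!\int\limits_{0<s_1<\dots<s_n<t}\!\!e^{-s_1L}\varphi(\vartheta_{b_{s_1}})e^{-(s_2-s_1)L}\cdots\varphi(\vartheta_{b_{s_n}})e^{-(t-s_n)L}\,ds,\tag{3.5}$$
whose terms obey the same bound.

To identify this series, let $y_s=W_s\epsilon(\xi)$. The function
$$e^{-(t-s)L}y_s=e^{u_s-\langle U_s^-,\xi\rangle}\,\epsilon\Big(T\xi-\int_0^se^{-(t-s')\omega}\vartheta_{b_{s'}}ds'\Big)$$
is absolutely continuous in $s$, with derivative $-e^{-(t-s)L}\varphi(\vartheta_{b_s})y_s$. Hence
$$y_t=e^{-tL}\epsilon(\xi)-\int_0^te^{-(t-s)L}\varphi(\vartheta_{b_s})y_s\,ds.$$
Iteration shows that $W_t$ is the adjoint of (3.5). ∎

For real $\vartheta$, Lemmas 3.1 and 3.3 give
$$\int|J_\vartheta(\Phi,\Psi)|\,d\mu_O\le\langle|\Phi|,e^{-tH_O(0,V,\vartheta)}|\Psi|\rangle.\tag{3.6}$$

We now double the field. Take the one-particle space $\mathfrak k\oplus\mathfrak k$ with dispersion relation $\omega\oplus\omega$ and Fock space $\mathcal F\otimes\mathcal F$. For regular $\vartheta,\vartheta'$ and real $g$,
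$$u_t\big(g(\vartheta\oplus C\vartheta')\big)=g^2\big(u_t(\vartheta)+\overline{u_t(\vartheta')}\big).\tag{3.7}$$

**Lemma 3.4.** For regular $\vartheta$ on $O$ and $p>0$,
$$\mathcal N_O(e^{pR_t(\vartheta)})\le e^{-t\,e_O(\sqrt{2p}\,\vartheta)},\qquad H_O(A,0,\vartheta)\ge e_O(3\vartheta).$$
If $\vartheta$ is real, then $\sqrt{2p}$ may be replaced by $\sqrt p$, and $3$ by $1$.

*Proof.* Let $2g^2=p$ and $\eta=g(\vartheta\oplus C\vartheta)$, so that $u_t(\eta)=pR_t(\vartheta)$. We have
$$\mathfrak h_{0,0,\eta}=\tfrac12\mathfrak h_{0,0,2g\vartheta\oplus0}+\tfrac12\mathfrak h_{0,0,0\oplus2gC\vartheta}.$$
Each of the two forms on the right is at least $e_O(2g\vartheta)$. Indeed, the uncoupled field has nonnegative energy, and the antiunitary $\Gamma(C)$ transforms the coupling $C\vartheta$ into $\vartheta$. The first bound follows from Lemma 3.3 for $\eta$, with $A=0$, $V=0$ and the vectors $f\Omega$, $f'\Omega$.

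By Lemma 3.3 and (2.4),
$$\|e^{-tH_O(A,0,\vartheta)}\|\le\mathcal N_O(e^{\kappa R_t})\le e^{-t\,e_O(\sqrt{2\kappa}\,\vartheta)}.$$
Choosing $t$ so that $\kappa=9/2$ gives the second bound.

For real $\vartheta$, use $u_t(\sqrt p\,\vartheta)=pR_t(\vartheta)$ for the first bound and (3.6) for the second. ∎

## 4. Construction of the integrand

For $D\Subset\Lambda$ put $Y=H_D(0,0,0)+1$. If $\mathfrak w_v$ is form bounded on $\mathcal C(D)$, let $B(v)$ be the bounded self-adjoint operator with
$$\mathfrak w_v[\Psi]=\langle Y^{1/2}\Psi,B(v)Y^{1/2}\Psi\rangle.$$
If $\|B(v)\|<1$, then
$$(H_D(0,0,v)+1)^{-1}=Y^{-1/2}(1+B(v))^{-1}Y^{-1/2}.\tag{4.1}$$

**Lemma 4.1.** Let $v$ be a coupling.

(a) $\mathfrak w_{v_n}[\Psi]\to\mathfrak w_v[\Psi]$ for every $\Psi\in\mathcal C(\Lambda)$.

(b) If $D\subset\Lambda_n$ and $D+\{|y|\le1/n\}\subset O$, then $e_D(gv_n)\ge e_O(gv)$ for all real $g$.

(c) If $v$ is locally form bounded and $D\Subset\Lambda$, then $B(v_n)\to B(v)$ strongly.

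*Proof.* For a test function $f$ supported in $\Lambda_n$ we have $v_n(f)=P_nv(\rho_n*f)$. This tends to $v(f)$ in $\mathfrak k_-$, which proves (a).

Let $G$ be the following random unitary on $L^2(\mathbb R^d,\mathcal F)$. Translate by a vector with density $\rho_n$, and then apply either $1$ or $\Gamma(2P_n-1)$, each with probability $\frac12$. Denote its law by $\nu_n$. Since $P_n$ is the average of $1$ and $2P_n-1$,
$$\mathfrak w_{v_n}[\Psi]=\int\mathfrak w_v[G\Psi]\,\nu_n(dG),\qquad\Psi\in\mathcal C(D).\tag{4.2}$$
Each $G$ preserves $\mathfrak h_{0,0,0}$ and maps $\mathcal C(D)$ into $\mathcal C(O)$. This proves (b).

For (c), choose $D\Subset O\Subset\Lambda$. Let $\mathcal Q$ be the completion of $\mathcal C(\mathbb R^d)$ in the norm $(\mathfrak h_{0,0,0}+\|\cdot\|^2)^{1/2}$. Let $\mathcal Q_D\subset\mathcal Q_O$ be the closures of $\mathcal C(D)\subset\mathcal C(O)$ in $\mathcal Q$.

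Represent $\mathfrak w_v$ on $\mathcal Q_O$ by a bounded operator, and extend it by zero to an operator $\tilde B$ on $\mathcal Q$. Each $G$ is unitary on $\mathcal Q$, so in the norm of $\mathcal Q$,
$$\|G^*\tilde BG\Psi-\tilde B\Psi\|\le\|\tilde B\|\|(G-1)\Psi\|+\|(G-1)\tilde B\Psi\|.$$
The right side tends to zero as $n\to\infty$, uniformly over the $G$ that occur. Thus $\int G^*\tilde BG\,\nu_n(dG)\to\tilde B$ strongly. Compress to $\mathcal Q_D$, use (4.2), and conjugate with the unitary $Y^{1/2}:\mathcal Q_D\to L^2(D,\mathcal F)$. ∎

**Proposition 4.2.** Let $\vartheta_n$ be regular couplings on $D\Subset\Lambda$ such that $B(\vartheta_n)$ converges strongly. Put $\eta_{nk}=\vartheta_n-\vartheta_k$. There is $g_0>0$ such that the following hold for every $t>0$.

(a) As $n,k\to\infty$, $X_t(\eta_{nk})\to0$ in $\mu_D$-measure. Moreover $e^{2g^2R_t(\eta_{nk})}\to1$ in $L^1(\mu_D)$ for $0<g\le g_0$.

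(b) $X_t(\vartheta_n)$ converges in $\mu_D$-measure. The limit depends only on $\lim B(\vartheta_n)$.

*Proof.* **Step 1: convergence of vacuum expectations.** In the doubled system, $Y$ is replaced by $Y_2=Y\otimes1+1\otimes L$. The operator $I=(Y\otimes1)^{1/2}Y_2^{-1/2}$ is a contraction, and
$$B(\vartheta\oplus0)=I^*(B(\vartheta)\otimes1)I,\qquad B(C\vartheta)=\Gamma(C)B(\vartheta)\Gamma(C).$$
The analogous formula holds for $0\oplus\vartheta$.

By uniform boundedness we can choose $g_0>0$ with $8g_0\sup_n\|B(\vartheta_n)\|\le1$. For $0<g\le g_0$, let $\eta$ be one of
$$g\eta_{nk},\qquad g(\eta_{nk}\oplus C\eta_{nk}),\qquad g(\vartheta_n\oplus C\vartheta_k).$$
Then $\|B(\eta)\|\le\frac12$, and $B(\eta)$ converges strongly as $n,k\to\infty$. In the first two cases the limit is zero.

By (4.1), the resolvents converge strongly, and hence so do the semigroups. By Lemma 3.3,
$$Z(\eta):=\int e^{\overline{u_t(\eta)}}\,d\mu_D=\langle1_D\Omega,e^{-tH_D(0,0,\eta)}1_D\Omega\rangle$$
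therefore converges. In the first two cases its limit is $Z(0)$.

**Step 2: an elementary fact.** Let $z_j$ be complex measurable functions on a finite measure space. Suppose $e^{sz_j}\to1$ in measure for every $s\in(0,s_0]$. Then $z_j\to0$ in measure.

Indeed, taking moduli gives $\operatorname{Re}z_j\to0$ in measure. With $y_j=\operatorname{Im}z_j$, it follows that $1-\cos(sy_j)\to0$ in $L^1$ for each $s$. Averaging over $s$ gives $1-\sin(s_0y_j)/(s_0y_j)\to0$ in $L^1$. Since $1-\sin(y)/y$ is bounded away from zero outside every neighbourhood of $0$, the claim follows.

**Step 3: proof of (a).** By (3.7) and Step 1,
$$\|e^{g^2u_t(\eta_{nk})}-1\|_{L^2(\mu_D)}^2=Z\big(g(\eta_{nk}\oplus C\eta_{nk})\big)-2\operatorname{Re}Z(g\eta_{nk})+Z(0)\to0.$$
This gives the asserted $L^1$ convergence. Step 2 gives $u_t(\eta_{nk})\to0$ in measure. Lemma 3.2 then gives $U_t^\pm(\eta_{nk})\to0$ in measure.

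**Step 4: proof of (b).** By linearity and (a), $U_t^\pm(\vartheta_n)$ is Cauchy in measure. By (3.7),
$$\big\langle e^{g^2u_t(\vartheta_n)},e^{g^2u_t(\vartheta_k)}\big\rangle_{L^2(\mu_D)}=Z\big(g(\vartheta_n\oplus C\vartheta_k)\big).$$
This has a limit as $n,k\to\infty$, so $e^{g^2u_t(\vartheta_n)}$ is Cauchy in $L^2(\mu_D)$.

Since $|e^{g^2u_t(\vartheta_k)}|\ge1$, we obtain $e^{g^2(u_t(\vartheta_n)-u_t(\vartheta_k))}\to1$ in measure. By Step 2, $u_t(\vartheta_n)$ is Cauchy in measure. The last assertion follows by interlacing two sequences. ∎

**Proof of Theorem 1.** Combine Lemma 4.1(c) and Proposition 4.2(b). The limits for different $D$ are consistent, and $\{t<\tau_\Lambda\}=\bigcup_k\{t<\tau_{\Lambda_k}\}$. Formula (2.3) is Lemma 3.1. The bounds (2.4) pass to the limit along an a.e. convergent subsequence. ∎

The construction also gives $X_t(gv)=(g^2u_t(v),gU_t^+(v),gU_t^-(v))$ for real $g$. If $v$ is real, then $u_t(v)\ge0$.

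**Proof of Theorem 2(a).** *1 implies 2 and 3.* By (2.4), Lemma 3.4 and Lemma 4.1(b),
$$\mathcal N_{\Lambda_n}(\|W_t(v_n)\|^p)\le\exp\big(-t\,e_\Lambda(\sqrt{2p\kappa}\,v)\big).$$
Apply Fatou's lemma on each $D\Subset\Lambda$ and let $D\uparrow\Lambda$. This gives (2.5).

*2 implies 1.* By Lemma 3.3 and (2.4),
$$e^{-t\,e_{\Lambda_n}(gv_n)}\le\mathcal N_{\Lambda_n}\big(e^{\kappa g^2R_t(v_n)}\big)\le\mathcal N_{\Lambda_n}\big(\|W_t(v_n)\|^{\kappa g^2}\big).$$
So $\inf_ne_{\Lambda_n}(gv_n)>-\infty$ for every $g>0$. Lemma 4.1(a) gives $e_\Lambda(gv)>-\infty$.

*3 implies 2.* Fix $k$. For $n\ge2k$ and $x\in\Lambda_k$ put
$$v_{k,n}(x)=\int\rho_k(y)P_kv_n(x+y)\,dy=P_kv\big((\rho_k*\rho_n)(\cdot-x)\big).$$
Then $v_{k,n}\to v_k$ uniformly on $\Lambda_k$. The functional $R_t$ is convex, and $R_t(\vartheta)=R_t(P_k\vartheta)+R_t((1-P_k)\vartheta)\ge R_t(P_k\vartheta)$. Displaying the path as an argument, we get
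$$R_t(v_{k,n})[b]\le\int\rho_k(y)R_t(v_n)[b+y]\,dy\quad\text{on }\{t<\tau_{\Lambda_k}\}.$$

The paths $b+y$ stay in $\Lambda_{2k}$. By Lemmas 3.4 and 4.1(b), for large $n$ the $R_t(v_n)$ have a uniformly bounded exponential moment with respect to $\mu_{\Lambda_{2k}}$. So $R_t(v_n)\to R_t(v)$ in $L^1(\mu_{\Lambda_{2k}})$. Translation invariance of $\int dx\,\mathbb P^x$ now gives
$$R_t(v_k)[b]\le\int\rho_k(y)R_t(v)[b+y]\,dy\qquad\mu_{\Lambda_k}\text{-a.e.}$$
By Jensen's inequality, translation invariance and (2.4),
$$\mathcal N_{\Lambda_k}(\|W_t(v_k)\|^p)\le\mathcal N_\Lambda(e^{p\kappa R_t(v)})\le\mathcal N_\Lambda(\|W_t(v)\|^{p\kappa}).\qquad∎$$

## 5. The formula on relatively compact subsets

Translations need not preserve the magnetic form domain, so the proof of Lemma 4.1(c) does not apply for general $A$ and $V$. We recover the needed strong convergence from the convergence on path space.

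**Proposition 5.1.** Let $v$ be locally form bounded, $D\Subset O\Subset\Lambda$, and $V$ bounded below on $D$. Assume one of the following.

- (I) $e_O(gv)>-\infty$ for all $g>0$.
- (II) $v$ is real and $e_O(gv)>-\infty$ for some $g>1$.

Then $\mathfrak h_{A,V,v}$ is bounded below and closable on $\mathcal C(D)$. Formula (FK) holds on $D$ for all $\Phi,\Psi$, with an absolutely convergent integral. In case (II),
$$\int|J_v(\Phi,\Psi)|\,d\mu_D\le\langle|\Phi|,e^{-tH_D(0,V,v)}|\Psi|\rangle.\tag{5.1}$$

*Proof.* **Step 1: uniform bounds.** We may assume $V\ge0$. By Lemmas 3.4 and 4.1(b), there are $\gamma>1$ and $\lambda>0$ such that, for all large $n$,
$$\gamma|\mathfrak w_{v_n}|\le\mathfrak h_{A,V,0}+\lambda\ \text{ on }\mathcal C(D),\qquad\int e^{\gamma^2R_t(v_n)}d\mu_D\le|D|e^{\lambda t}.\tag{5.2}$$
Put $Y_A=H_D(A,V,0)+\lambda$, and define $B_n$ by $\mathfrak w_{v_n}[\Psi]=\langle Y_A^{1/2}\Psi,B_nY_A^{1/2}\Psi\rangle$. Then $\|B_n\|\le1/\gamma$.

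By Lemma 4.1(a), $B_n$ converges weakly to an operator $B_\infty$ that represents $\mathfrak w_v$ in the same way. Since $\|B_\infty\|\le1/\gamma<1$, the form $\mathfrak h_{A,V,v}$ is bounded below and closable. The analogue of (4.1) holds for $v$ and for each $v_n$.

**Step 2: $B_n\to B_\infty$ strongly.** Take $g_0$ from Proposition 4.2 for $\vartheta_n=v_n$. Put
$$g=\min(g_0,\tfrac14),\qquad K=g(B_n-B_k),\qquad H_\pm=H_D\big(A,V,\pm g(v_n-v_k)\big).$$
Then $\|K\|\le\frac12$ and $H_\pm+\lambda\ge\lambda/2$. All limits in this step are for $n,k\to\infty$.

Let $\Phi,\Psi$ be elementary. Proposition 4.2(a) gives $J_{\pm g(v_n-v_k)}(\Phi,\Psi)\to J_0(\Phi,\Psi)$ in measure. By (3.3), these functions are bounded by a constant times $e^{2g^2R_t(v_n-v_k)}$, which converges in $L^1$. Hence they converge in $L^1$.

Lemma 3.3 and the uniform lower bound show that $e^{-tH_\pm}\to e^{-tH_D(A,V,0)}$ weakly for every $t>0$. Taking Laplace transforms gives
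$$Y_A^{-1/2}(1\pm K)^{-1}Y_A^{-1/2}\to Y_A^{-1}\quad\text{weakly}.$$
The range of $Y_A^{-1/2}$ is dense and $\|(1\pm K)^{-1}\|\le2$. So $(1\pm K)^{-1}\to1$ weakly. Finally,
$$0\le2K^2\le(1+K)^{-1}+(1-K)^{-1}-2,$$
and therefore $K\to0$ strongly. Thus $B_n$ is strongly Cauchy, and
$$e^{-tH_D(A,V,v_n)}\to e^{-tH_D(A,V,v)}\quad\text{strongly}.\tag{5.3}$$

**Step 3: passage to the limit.** For elementary vectors, $J_{v_n}\to J_v$ in measure. By (3.3) and (5.2), this sequence is bounded in $L^\gamma(\mu_D)$. Vitali's theorem, Lemma 3.3 and (5.3) prove (FK) for elementary vectors.

For arbitrary vectors, apply Fatou's lemma along a subsequence on which $X_t(v_n)$ converges a.e. In case (I), (2.4) and Lemmas 3.4 and 4.1(b) give
$$\int|J_v(\Phi,\Psi)|\,d\mu_D\le e^{-t\,e_O(\sqrt{2\kappa}\,v)}\|\Phi\|\|\Psi\|.$$
In case (II), (3.6) and (5.3) with $A=0$ give (5.1). In either case both sides of (FK) are bounded sesquilinear forms. They agree on a total set, hence everywhere. ∎

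## 6. Proofs of Theorems 2(b) and 3

Let $g_k\in(0,1]$ with $g_k\to1$. Put
$$V_k=g_k\max(V,-k),\qquad H_k=H_{\Lambda_k}(A,V_k,g_kv).$$
Functions of $H_k$ are extended by zero to $L^2(\Lambda,\mathcal F)$. Let $J^{(k)}$ be the integrand in (FK) for $H_k$, multiplied by $1_{\{t<\tau_{\Lambda_k}\}}$. Since $\int_0^t|V(b_s)|ds<\infty$ holds $\mu_\Lambda$-a.e., Lemma 3.1 gives
$$J^{(k)}(\Phi,\Psi)\to J_v(\Phi,\Psi)\qquad\mu_\Lambda\text{-a.e.}\tag{6.1}$$

**Lemma 6.1.** Suppose the $H_k$ are defined and $H_k\ge-c$ for all large $k$, where $c\ge0$. Then $\mathfrak h_{A,V,v}\ge-c$ on $\mathcal C(\Lambda)$, and $e^{-tH_k}\to e^{-tH_\Lambda(A,V,v)}$ weakly.

*Proof.* Write $\mathfrak h=\mathfrak h_{A,V,v}$ and $\mathfrak h_k=\mathfrak h_{A,V_k,g_kv}$. Then $\mathfrak h_k\to\mathfrak h$ pointwise on $\mathcal C(\Lambda)$, which gives the lower bound. Also $\mathfrak h_k\ge g_k\mathfrak h$.

Let $H=H_\Lambda(A,V,v)$ and $\lambda>c$. By (2.1), these two facts imply
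$$\liminf_k\langle F,(H_k+\lambda)^{-1}F\rangle\ge\langle F,(H+\lambda)^{-1}F\rangle,$$
$$\langle F,(H_k+\lambda)^{-1}F\rangle\le\langle F,(g_kH+\lambda)^{-1}F\rangle.$$
So the resolvents converge weakly for all $\lambda>c$.

The functions $(s+\lambda)^{-1}$, $\lambda>c$, span a dense subspace of $C_0([-c,\infty))$, because a finite measure with vanishing Stieltjes transform is zero. Approximating $e^{-ts}$ uniformly finishes the proof. ∎

**Proof of Theorem 2(b).** Take $g_k=1$. Formula (3.4) with zero vector potential and the potentials $r\max(V,-k)$, together with monotone convergence, shows that $\mathcal N_\Lambda(|M_t|^r)<\infty$. Let $1/r+1/r'=1$. Hölder's inequality and (2.5) give
$$c_t:=\mathcal N_\Lambda(|M_t|\,\|W_t\|)\le\mathcal N_\Lambda(|M_t|^r)^{1/r}\,\mathcal N_\Lambda(\|W_t\|^{r'})^{1/r'}<\infty.$$
Proposition 5.1(I) applies to $H_k$, and
$$|J^{(k)}(\Phi,\Psi)|\le\|\Phi(b_0)\|\,|M_t|\,\|W_t\|\,\|\Psi(b_t)\|.$$
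Thus $\|e^{-tH_k}\|\le c_t$, so the $H_k$ are uniformly bounded below. Lemma 6.1, (6.1) and dominated convergence prove (FK) on $\Lambda$.

Since $c_t<\infty$, the function
$$x\mapsto\mathbb E^x\big[1_{\{t<\tau_\Lambda\}}|M_t|\,\|W_t\|\,\|\Psi(b_t)\|\big]$$
belongs to $L^2(\Lambda)$. The Bochner integral in (1.1) therefore exists a.e., and Fubini's theorem turns (FK) into (1.1). ∎

**Proof of Theorem 3.** If $V$ is locally bounded above, then $e_O(v)\ge E-\operatorname{ess\,sup}_OV$. So in all cases $e_O(v)>-\infty$ for $O\Subset\Lambda$.

Take $g_k=1-1/k$ for $k\ge2$. Proposition 5.1(II) applies to $g_kv$. Since $\mathfrak h_{0,V_k,g_kv}\ge g_k\mathfrak h_{0,V,v}\ge g_kE$, (5.1) gives
$$\int|J^{(k)}(\Phi,\Psi)|\,d\mu_\Lambda\le e^{-tg_kE}\|\Phi\|\|\Psi\|.$$
Fatou's lemma and (6.1) prove (2.6). We also get $H_k\ge g_kE$. Hence $\mathfrak h_{A,V,v}\ge E$, and Lemma 6.1 applies.

Let $\Phi=f\epsilon(\xi)$ and $\Psi=f'\epsilon(\xi')$ be elementary. By (3.2), $|J_v|=Fe^{\Theta}$, where
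$$F=|f(b_0)f'(b_t)|\,e^{\operatorname{Re}\langle\xi,T\xi'\rangle},$$
$$\Theta=-\int_0^tV(b_s)ds+u_t-\operatorname{Re}\big(\langle\xi,U_t^-\rangle+\langle U_t^+,\xi'\rangle\big).$$
Since $u_t\ge0$, we have $g_k^2u_t\le g_ku_t$. Also $V_k\ge g_kV$. Therefore
$$|J^{(k)}|\le Fe^{g_k\Theta}\le F+|J_v|.$$
The right side is integrable by (2.6). Dominated convergence and Lemma 6.1 prove (FK) for elementary vectors. By (2.6), it extends to all vectors. ∎

## 7. Consequences and examples

### The Hinrichs–Matte formula on every open set

**Corollary 7.1.** Theorem 3.11 of [HM] holds without (H3), with the same Hamiltonian and the same integrand.

*Proof.* Assume (H1) and (H2), and put $\beta=v/(1+\ell)$. Both $\beta$ and $\nabla\beta$ are bounded with values in $\mathfrak k$. Integration by parts gives
$$v(f):=\int f(x)v(x,\cdot)\,dx=\int\big(f\beta+\tfrac12\nabla f\cdot\nabla\beta\big)dx,$$
so $v$ is a coupling. On $\mathcal C(\Lambda)$, $\mathfrak w_v$ is the interaction form of [HM]. By [HM, Theorem 2.4] it is infinitesimally form bounded. Their Hamiltonian is the operator of the closure of $\mathfrak h_{A,V,v}$, and Theorem 2(b) applies.

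It remains to identify the integrands. The cutoff couplings $\vartheta_n=1_{\{\ell<n\}}v$ are regular, and $L_1(v-\vartheta_n)\le2L_n(v)\to0$. By [HM, Theorem 2.4], $B(\vartheta_n)\to B(v)$ in norm. Proposition 4.2 gives $X_t(\vartheta_n)\to X_t(v)$ in $\mu_D$-measure for every $D\Subset\Lambda$.

By [HM, Lemmas 3.1 and 3.3], their processes for $\vartheta_n$ equal $X_t(\vartheta_n)$ on $\{t<\tau_\Lambda\}$. These converge in probability to their processes for $v$. For $u_t$ this is [HM, Lemma 6.4]. For $U_t^\pm$ it follows from their defining formulas and the Itô isometry, which bound the $L^2(\mathbb P^x)$ norm of the difference by a constant times $L_1(v-\vartheta_n)$. None of these statements uses (H3).

Thus the processes agree a.e. Their operator $W_t$ acts on exponential vectors by (2.2), so the integrands agree. ∎

### Confined polarons in rough domains

Theorem 2(a) gives a criterion that requires no smoothness of the coupling.

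**Corollary 7.2.** Let $v,v^0$ be couplings on $\Lambda$ with $\omega=1$, possibly in different one-particle spaces. Suppose that $v^0$ is infinitesimally form bounded and that $\|v(f)\|\le\|v^0(f)\|$ for all nonnegative test functions $f$. Then $v$ is infinitesimally form bounded.

*Proof.* We have $U_s^+(v_n)=v(f_s)$ with
$$f_s=\int_0^se^{-(s-s')}\rho_n(\cdot-b_{s'})\,ds'\ge0.$$
By (3.1), $R_t(v_n)\le R_t(v_n^0)$. By (2.4), $\|W_t(v_n)\|\le\|W_t(v^0_n)\|^\kappa$. Apply Theorem 2(a). ∎

For example, let $\mathcal G\subset\mathbb R^3$ be any nonempty open set, $\Lambda=\mathcal G^\nu$ and $\mathfrak k=L^2(\mathcal G)$. The confined $\nu$-polaron coupling (see [FS] for $\nu=1$) is
$$v(f)=g(-\Delta_{\mathcal G})^{-1/2}\sigma_f,$$
where $\sigma_f$ is the sum of the $\nu$ one-particle marginals of $f$. We have
$$\|(-\Delta_{\mathcal G})^{-1/2}\sigma\|^2=\sup_{\psi\in C_c^\infty(\mathcal G)}\big(2\operatorname{Re}\langle\sigma,\psi\rangle-\|\nabla\psi\|^2\big)\le\|(-\Delta_{\mathbb R^3})^{-1/2}\sigma\|^2.$$
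The Fröhlich coupling on $\mathbb R^3$ is infinitesimally form bounded ([LY]; [HM, Example 2.1 and Theorem 2.4]). Hence (1.1) holds for every $\mathcal G$, $\nu$ and $g$. In [HM, Example 2.2], $\mathcal G$ is bounded and connected with $C^{1,\delta}$ boundary.

### A coupling at the threshold

Let $\Lambda=\mathbb R^d$, $\mathfrak k=\mathbb C$, $\omega=1$, $V=0$ and $v=g\,\delta(x_1)$ with $g>0$. This describes an oscillator coupled to the particle on a hyperplane.

With $q=a+a^\dagger$ we have $N\ge q^2/4-1/2$. Also $-\frac12\Delta+s\delta(x_1)\ge-s^2/2$, and this bound is sharp for $s<0$. Therefore
$$\mathfrak h_{0,0,v}\ge\big(\tfrac14-\tfrac{g^2}2\big)q^2-\tfrac12.$$
Conversely, coherent states of amplitude $z<0$ give $e_\Lambda(v)\le(1-2g^2)z^2$.

The form is thus bounded below exactly when $g^2\le\frac12$, and $v$ is never infinitesimally form bounded. By Theorem 2(a), the moment bounds of all orders fail for every $g>0$. Nevertheless, Theorem 3 gives the Feynman–Kac formula for every $A\in L^2_{\rm loc}$ throughout the range $g^2\le\frac12$, including the endpoint.
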